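\documentclass[10pt,a4paper]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Div}{\operatorname{div}^g}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\onabla}{\overline{\nabla}}

\begin{document}
\begin{center}
{\LARGE The Spectral Holst Action by Selfduality}\medskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the theorem of Pf\"affle and Stephan which identifies
the Holst density with the second heat coefficient of a Dirac operator with
torsion on left-handed spinors.
Both quantities depend only on the selfdual part of the connection, and this
allows us to remove the totally anti-symmetric torsion before computing either
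of them.
\end{abstract}

\section{Introduction}

According to the spectral action principle (\cite{Connes}, \cite{CC}), the
actions of physics are to be read off from the spectrum of a Dirac operator.
Pf\"affle and Stephan showed that the Holst action (\cite{Holst}), the classical
starting point of Loop Quantum Gravity, arises in this way.
On a closed spin $4$-manifold they take the Dirac operator $D$ of an orthogonal
connection whose torsion is given by a vector field $V$ and a $3$-form $T$.
They prove that the second heat coefficient of $D^*D$ on left-handed spinors is,
at every point, $-\frac16$ times the Holst density of the connection with three
times that torsion, for Barbero-Immirzi parameter $1$ (\cite[Thm.~3.4]{PS}).
The aim of this note is a simpler proof of this identity.\medskip

\noindent
The original proof computes both sides in terms of $V$ and $T$.
On the geometric side it quotes the scalar curvature of a connection with
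torsion, and it obtains the Holst term from the Nieh-Yan equation by evaluating
six products of torsion components.
On the spectral side it extends the Lichnerowicz formula of Agricola and
Friedrich (\cite[Thm.~6.2]{AF}) to $D^*D$ and then takes traces of Clifford
products against $\gamma_5$.
The later article \cite{PS2} relies on the same formulas, and we know of no
essentially different proof.\medskip

\noindent
We observe instead that both sides are unchanged when $(V,T)$ is replaced by
$(V+\ast T,0)$.
After this replacement the Holst term is zero, the Lichnerowicz formula comes
from expanding two squares, and its potential is a scalar.
None of the steps listed above is then needed.
Apart from elementary Riemannian and spin geometry we use only two results: the
torsion-free Lichnerowicz formula and the formula for the second heat
coefficient of a Laplace type operator.\medskip

\noindent
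The ingredients of this reduction are known separately.
That the Holst action at the critical parameter is the selfdual action of
\cite{Samuel} and \cite{JS} goes back to \cite{Holst}.
In dimension four the Hodge operator relates anti-symmetric torsion to Weyl
structures, and hence to vectorial torsion (see \cite{GT},
\cite[Sect.~5.1]{Ivanov} and \cite[Thm.~4.10]{Ferreira}).
Writing $T$ as an axial vector is customary in physics, and in this form the
case $V=0$ of our Prop.~\ref{lich} appears in \cite[Sect.~4.1]{ILV}.
The curvature of vectorial connections is classical (\cite{Yano}; see
\cite{AK}, which also treats their Dirac operators).
Expanding the norm of a modified spinor derivative is the method of
\cite{Friedrich}, and the factor $3$ for anti-symmetric torsion is familiar from
\cite{Bismut} and \cite{AF}.
Our contribution is to apply the one substitution to both sides of the
theorem.\medskip

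\noindent
Section~\ref{sec:holst} carries out the substitution for the Holst density.
Section~\ref{sec:dirac} does the same for the Dirac operator and arrives at the
identity in Theorem~\ref{main}.

\section{Selfduality and the Holst action}\label{sec:holst}

We first fix notation, with the sign conventions of \cite{PS}.
Let $(M,g)$ be an oriented Riemannian $4$-manifold and $e_1,\ldots,e_4$ a local
positive orthonormal frame.
A superscript $g$ marks objects belonging to the Levi-Civita connection
$\nabla^g$.
We identify vectors with $1$-forms, and we regard a $2$-form $\sigma$ as a skew
endomorphism by $g(\sigma(Y),Z)=\sigma(Y,Z)$.
Thus
\[
(X\wedge V)(Y)=g(X,Y)V-g(V,Y)X,\qquad (X\lrcorner T)(Y)=T(X,Y,\cdot)^\sharp .
\]
The forms $e_{a_1}\wedge\ldots\wedge e_{a_k}$ with $a_1<\ldots<a_k$ are
orthonormal, and $\omega\wedge\ast\eta=\langle\omega,\eta\rangle\dvol$.
The {\it selfdual part} of a $2$-form is $\sigma^+=\frac12(\sigma+\ast\sigma)$.
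The projection $\sigma\mapsto\sigma^+$ commutes with $\nabla^g$.
It also satisfies $[\sigma,\tau]^+=[\sigma^+,\tau^+]$, because the eigenspaces
of $\ast$ are the two ideals of
$\mathfrak{so}(4)=\mathfrak{so}(3)\oplus\mathfrak{so}(3)$.\medskip

\noindent
An {\it orthogonal} connection has the form $\nabla_X=\nabla^g_X+A_X$, with
$2$-forms $A_X$ depending linearly on $X$.
Its curvature $F_{XY}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ is
\begin{equation}\label{curv}
F_{XY}=F^g_{XY}+(\nabla^g_XA)_Y-(\nabla^g_YA)_X+[A_X,A_Y].
\end{equation}
We write $F_{ab}=F_{e_ae_b}$ and $\Omega^a_b(X,Y)=g(F_{XY}e_b,e_a)$.
The scalar curvature and the {\it Holst term} are
\begin{align}
R&=\sum_{a,b}g(F_{ab}e_b,e_a)
  =-\sum_{a,b}\langle e_a\wedge e_b,F_{ab}\rangle,\label{scal}\\
C_H&=\sum_{a,b}\Omega^a_b\wedge e_b\wedge e_a
  =\tfrac12\sum_{a,b,c,d}F_{cd}(e_b,e_a)\,e_c\wedge e_d\wedge e_b\wedge e_a
  =\sum_{c,d}e_c\wedge e_d\wedge F_{cd}.\label{holstterm}
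\end{align}
For a value $\gamma$ of the Barbero-Immirzi parameter, the {\it Holst density}
and the {\it Holst action} are defined by
\[
\rho^\nabla_\gamma\dvol=R\dvol-\tfrac1\gamma\,C_H,\qquad
\mathcal{I}_H=\frac1{16\pi G}\int_M\rho^\nabla_\gamma\dvol .
\]

\begin{prop}\label{selfdual}
The density $\rho_1^\nabla$ depends on $A$ only through the selfdual parts
$A_X^+$.
\end{prop}
\begin{proof}
By (\ref{scal}) and (\ref{holstterm}) we have
$\rho_1^\nabla=-\sum_{a,b}\langle e_a\wedge e_b,F_{ab}+\ast F_{ab}\rangle$,
which involves only $F^+_{ab}$.
The selfdual part of (\ref{curv}) expresses $F^+_{ab}$ in terms of $g$ and
$A^+$.
\end{proof}

\noindent
For a vector field $V$ and a $3$-form $T$ we denote by $\nabla^{V,T}$ the
connection with $A_X=X\wedge V+X\lrcorner T$, that is
\begin{equation}\label{VT}
\nabla^{V,T}_XY=\nabla^g_XY+g(X,Y)V-g(V,Y)X+T(X,Y,\cdot)^\sharp .
\end{equation}
These are the orthogonal connections without torsion of Cartan type.
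The whole argument rests on the fact that their selfdual parts cannot tell $T$
from a vector field.

\begin{prop}\label{trade}
Put $U=V+\ast T$. Then $(X\wedge V+X\lrcorner T)^+=(X\wedge U)^+$ for all $X$.
\end{prop}
\begin{proof}
For every selfdual $2$-form $\sigma$ we have
\[
\langle\sigma,X\lrcorner T\rangle\dvol
=\langle X\wedge\sigma,T\rangle\dvol
=(X\wedge\ast T)\wedge\sigma
=\langle X\wedge\ast T,\sigma\rangle\dvol .\qedhere
\]
\end{proof}

\noindent
So we need curvature only in the purely vectorial case.

\begin{prop}\label{vectorial}
For any vector field $U$, the connection $\nabla^{U,0}$ has $C_H=0$ and
$R=R^g+6\Div(U)-6|U|^2$.
\end{prop}
\begin{proof}
Fix a point and choose the frame so that $U=|U|e_1$ there.
Equation (\ref{curv}) reads
\[
F_{ab}-F^g_{ab}
=e_b\wedge\nabla^g_{e_a}U-e_a\wedge\nabla^g_{e_b}U
 +|U|^2\,[e_a\wedge e_1,e_b\wedge e_1].
\]
The bracket is $e_a\wedge e_b$ if $a,b\ge2$ and zero otherwise.
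Each term on the right therefore has a factor $e_a$ or $e_b$ and drops out of
(\ref{holstterm}).
Hence $C_H=C_H^g$, which vanishes by the first Bianchi identity.
There are six ordered pairs $a\ne b$ with $a,b\ge 2$, so (\ref{scal}) gives
\[
R-R^g=\sum_{a\ne b}\big(g(\nabla^g_{e_a}U,e_a)+g(\nabla^g_{e_b}U,e_b)\big)-6|U|^2
=6\Div(U)-6|U|^2 .\qedhere
\]
\end{proof}

\noindent
The three propositions together show that $\nabla=\nabla^{V,T}$ has the Holst
density
\begin{equation}\label{density}
\rho_1^{\nabla}=R^g+6\Div(U)-6|U|^2,\qquad U=V+\ast T .
\end{equation}

\section{Left-handed spinors and the heat asymptotics}\label{sec:dirac}

From now on $M$ is closed and spin.
An orthogonal connection acts on spinor fields by
$\nabla_X\psi=\nabla^g_X\psi+\frac12A_X\cdot\psi$ (see \cite[Chap.~II.4]{LM}).
This connection is metric, and its Dirac operator is
$D=\sum_ae_a\cdot\nabla_{e_a}$.\footnote{Clifford multiplication by a vector $X$
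is skew-adjoint with square $-|X|^2$.
The $2$-form $X\wedge Y$ acts as $X\cdot Y+g(X,Y)$.
The Hermitian product of spinors is written $(\cdot,\cdot)$.}
Let $\gamma_5=e_1\cdot e_2\cdot e_3\cdot e_4$.
A spinor is {\it left-handed} if $\gamma_5\psi=-\psi$, and
$P_L=\frac12(\id-\gamma_5)$ is the orthogonal projection onto these spinors.
The connection $\nabla$ preserves handedness, while $D$ and $D^*$ reverse it.
Hence $D^*D$ commutes with $P_L$.\medskip

\noindent
In every positive orthonormal frame we have
$e_1\cdot e_2\cdot\gamma_5=-e_3\cdot e_4$.
By linearity $\sigma\cdot\gamma_5=-\ast\sigma$ for all $2$-forms $\sigma$, and
therefore
\begin{equation}\label{left}
\sigma\cdot\psi=\sigma^+\cdot\psi\qquad\mbox{for left-handed }\psi .
\end{equation}
So left-handed spinors, like the density $\rho_1^\nabla$, see only $A^+$.

\begin{prop}\label{lich}
Let $D$ be the Dirac operator of $\nabla=\nabla^{V,T}$, and put
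$\onabla=\nabla^{3V,3T}$ and $U=V+\ast T$.
On left-handed spinor fields one has
\begin{equation}\label{lichformula}
D^*D=\onabla^{\,*}\onabla+\tfrac14R^g+\tfrac32\Div(U)-\tfrac92|U|^2 .
\end{equation}
\end{prop}
\begin{proof}
Let $\psi$ be left-handed and put $W=\frac32U$.
By (\ref{left}) and Prop.~\ref{trade},
\[
\nabla_X\psi=\nabla^g_X\psi+\tfrac13(X\wedge W)\cdot\psi,\qquad
\onabla_X\psi=\nabla^g_X\psi+(X\wedge W)\cdot\psi .
\]
Since $\sum_ae_a\cdot\big(e_a\cdot W+g(e_a,W)\big)=-3W$, the first equation
gives $D\psi=D^g\psi-W\cdot\psi$.
The form $e_a\wedge W$ acts as a product of two orthogonal vectors, so
$\sum_a|(e_a\wedge W)\cdot\psi|^2=\sum_a|e_a\wedge W|^2|\psi|^2=3|W|^2|\psi|^2$.
Now we expand two squares:
\begin{align*}
|D\psi|^2&=|D^g\psi|^2-2\RE(D^g\psi,W\cdot\psi)+|W|^2|\psi|^2,\\
|\onabla\psi|^2
&=|\nabla^g\psi|^2
  +2\RE\sum_a\big(\nabla^g_{e_a}\psi,\;e_a\cdot W\cdot\psi+g(e_a,W)\psi\big)
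  +3|W|^2|\psi|^2\\
&=|\nabla^g\psi|^2-2\RE(D^g\psi,W\cdot\psi)+\partial_W|\psi|^2+3|W|^2|\psi|^2 .
\end{align*}
The terms $\RE(D^g\psi,W\cdot\psi)$ cancel in the difference.
The classical Lichnerowicz formula $(D^g)^2=(\nabla^g)^*\nabla^g+\frac14R^g$
(\cite[Thm.~II.8.8]{LM}) and the divergence theorem then give
\[
\int_M\big(|D\psi|^2-|\onabla\psi|^2\big)\dvol
=\int_M\big(\tfrac14R^g+\Div(W)-2|W|^2\big)\,|\psi|^2\dvol .
\]
Thus the two sides of (\ref{lichformula}) are symmetric operators on left-handed
spinor fields with the same quadratic form.
By polarisation they are equal.
\end{proof}

\noindent
We recall the general form of the heat asymptotics
(\cite[Lemma~1.8.2 and Thm.~4.1.6]{Gilkey}).
Let $\nabla^E$ be a metric connection on a Hermitian vector bundle $E$ over the
closed $4$-manifold $M$, and let $Q$ be a smooth field of symmetric
endomorphisms of $E$.
Then, as $t\to0$, the heat kernel $p_t$ of $(\nabla^E)^*\nabla^E+Q$ satisfies
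\begin{equation}\label{heat}
\Tr p_t(x,x)\sim\tfrac1{(4\pi t)^2}\big(\beta_0(x)+t\,\beta_2(x)+\ldots\big),
\qquad \beta_2=\Tr\big(\tfrac16R^g\id-Q\big).
\end{equation}
We apply this to the restriction of $D^*D$ to left-handed spinors.
Its heat kernel is $p_t=P_L\circ k_t\circ P_L$, where $k_t$ is the kernel of
$\exp(-tD^*D)$.

\begin{thm}[Pf\"affle and Stephan, {\cite[Thm.~3.4]{PS}}]\label{main}
Let $V$ be a vector field and $T$ a $3$-form on a closed Riemannian spin
$4$-manifold $M$.
Let $D$ be the Dirac operator of the connection $\nabla^{V,T}$ in (\ref{VT}),
and let $\onabla=\nabla^{3V,3T}$.
Then at every point of $M$ the heat coefficient $\beta_2$ of $P_LD^*DP_L$
satisfies
\[
\beta_2\dvol=-\tfrac16\,\rho_\gamma^{\onabla}\dvol\qquad\mbox{with }\gamma=1 .
\]
\end{thm}
\begin{proof}
The left-handed spinors form a bundle of rank $2$, so (\ref{lichformula}) and
(\ref{heat}) give
\[
\beta_2=2\left(\tfrac16R^g-\tfrac14R^g-\tfrac32\Div(U)+\tfrac92|U|^2\right)
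=-\tfrac16\left(R^g+6\Div(3U)-6\,|3U|^2\right).
\]
By (\ref{density}), applied to $(3V,3T)$, the last bracket is
$\rho_1^{\onabla}$.
\end{proof}

\noindent
Integration over $M$ yields the statement about the action,
\cite[Cor.~3.5]{PS}.

\begin{cor}
In the situation of Theorem~\ref{main}, let $\overline{\mathcal{I}}_H$ be the
Holst action of $\onabla$ at $\gamma=1$.
Then $\int_M\beta_2\dvol=-\frac{8\pi G}{3}\,\overline{\mathcal{I}}_H$.\qed
\end{cor}

\noindent
To compare with the expression found in \cite{PS}, one can undo the
substitution.
We have $\Div(\ast T)\dvol=-dT$ and $g(V,\ast T)=-\langle T,\ast V\rangle$, and
the tensor norm $\|T\|^2=\sum_{a,b,c}T(e_a,e_b,e_c)^2$ equals $6\,|{\ast T}|^2$.
So (\ref{density}) becomes
\[
\rho_1^{\onabla}\dvol
=\left(R^g+18\Div(V)-54|V|^2-9\|T\|^2+108\langle T,\ast V\rangle\right)\dvol
 -18\,dT ,
\]
in agreement with \cite{PS}.
The five torsion terms, which are computed there once for each side of the
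theorem, come from the divergence and the squared length of the single vector
field $U$.\medskip

\noindent
The proof also accounts for the constants in the theorem.
At $\gamma=1$ the Holst density involves the same half of the connection as the
left-handed spinors do.
The factor $3$ in $\onabla$ is what makes the terms $\RE(D^g\psi,W\cdot\psi)$
cancel in the proof of Prop.~\ref{lich}.
Reversing the orientation gives the corresponding statement for right-handed
spinors, with $\gamma=-1$ and $U=V-\ast T$.

\begin{thebibliography}{99}

\bibitem{AF} I.~Agricola, T.~Friedrich,
{\it On the holonomy of connections with skew-symmetric torsion},
Math.\ Ann.\ 328 (2004), arXiv:math/0305069.

\bibitem{AK} I.~Agricola, M.~Kraus,
{\it Manifolds with vectorial torsion},
Differential Geom.\ Appl.\ 45 (2016), arXiv:1509.08944.

\bibitem{Bismut} J.-M.~Bismut,
{\it A local index theorem for non K\"ahler manifolds},
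Math.\ Ann.\ 284 (1989).

\bibitem{CC} A.~H.~Chamseddine, A.~Connes,
{\it The spectral action principle},
Commun.\ Math.\ Phys.\ 186 (1997).

\bibitem{Connes} A.~Connes,
{\it Gravity coupled with matter and the foundation of non-commutative geometry},
Commun.\ Math.\ Phys.\ 182 (1996).

\bibitem{Ferreira} A.~C.~Ferreira,
{\it Einstein four-manifolds with skew torsion},
J.\ Geom.\ Phys.\ 61 (2011), arXiv:1106.4947.

\bibitem{Friedrich} T.~Friedrich,
{\it Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen
Mannigfaltigkeit nichtnegativer Skalarkr\"ummung},
Math.\ Nachr.\ 97 (1980).

\bibitem{GT} P.~Gauduchon, K.~P.~Tod,
{\it Hyper-Hermitian metrics with symmetry},
J.\ Geom.\ Phys.\ 25 (1998).

\bibitem{Gilkey} P.~B.~Gilkey,
{\it Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem},
2nd ed., CRC Press, 1995.

\bibitem{Holst} S.~Holst,
{\it Barbero's Hamiltonian derived from a generalized Hilbert-Palatini action},
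Phys.\ Rev.\ D 53 (1996).

\bibitem{ILV} B.~Iochum, C.~Levy, D.~Vassilevich,
{\it Spectral action for torsion with and without boundaries},
Commun.\ Math.\ Phys.\ 310 (2012), arXiv:1008.3630.

\bibitem{Ivanov} S.~Ivanov,
{\it Geometry of quaternionic K\"ahler connections with torsion},
J.\ Geom.\ Phys.\ 41 (2002), arXiv:math/0003214.

\bibitem{JS} T.~Jacobson, L.~Smolin,
{\it Covariant action for Ashtekar's form of canonical gravity},
Class.\ Quantum Grav.\ 5 (1988).

\bibitem{LM} H.~B.~Lawson, M.-L.~Michelsohn,
{\it Spin Geometry}, Princeton University Press, 1989.

\bibitem{PS} F.~Pf\"affle, C.~A.~Stephan,
{\it The Holst action by the spectral action principle},
Commun.\ Math.\ Phys.\ 307 (2011), with an erratum.
We refer to the text of arXiv:1102.0954.

\bibitem{PS2} F.~Pf\"affle, C.~A.~Stephan,
{\it Chiral asymmetry and the spectral action},
Commun.\ Math.\ Phys.\ 321 (2013), arXiv:1203.5898.

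\bibitem{Samuel} J.~Samuel,
{\it A Lagrangian basis for Ashtekar's reformulation of canonical gravity},
Pramana J.\ Phys.\ 28 (1987).

\bibitem{Yano} K.~Yano,
{\it On semi-symmetric metric connection},
Rev.\ Roumaine Math.\ Pures Appl.\ 15 (1970).

\end{thebibliography}

\end{document}
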